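\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cee}{\mathcal{C}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{On Spanning the Cycle Space of a Random Graph:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an odd $\kappa\geq 3$. Baron and Kahn, extending work of DeMarco, Hamm and Kahn on $\kappa=3$, showed that for any $p$ it is unlikely that the $\kappa$-cycles of $G_{n,p}$ cover its edges but fail to span its cycle space. We give a short proof using only linear algebra and the inequalities of Chernoff, Harris and Janson. It treats all odd $\kappa$ together, and shows that the statement holds simultaneously at all times of the random graph process, as conjectured by Dubroff and Kahn.
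\end{abstract}

\section{Introduction}

A random graph often acquires a global property as soon as the obvious local obstructions to it disappear, the classical example being connectivity and isolated vertices. This paper gives a short proof of an algebraic result of this kind.

The \emph{edge space} $\eee(G)$ of a graph $G$ consists of the subsets of $E(G)$, viewed as vectors over $\mathbb{F}_2$. The cycles of $G$ span the \emph{cycle space} $\cee(G)$, and the cycles of length $\kappa$ (\emph{$\kappa$-gons}) span a subspace $\cee_\kappa(G)$. Triangles span $\cee(K_n)$, so the next observation, from \cite{BK}, gives $\cee_\kappa(K_n)=\cee(K_n)$ for odd $\kappa\leq n$.

\begin{prop}\label{P:tri}
For odd $\kappa\geq 3$, each triangle of $K_\kappa$ is a sum of $\kappa$-gons of $K_\kappa$.
\end{prop}

In a sparse graph the local obstruction is an edge that lies in a cycle but in no $\kappa$-gon. As in \cite{BK}, we write $G\in\T_\kappa$ if $\cee_\kappa(G)=\cee(G)$, and $G\in\Q_\kappa$ if $G$ has at least one edge and its $\kappa$-gons cover its edges. The following is the main theorem of Baron and Kahn \cite[Theorem 1.4]{BK}. The case $\kappa=3$ is due to DeMarco, Hamm and Kahn \cite{DHK}.

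\begin{thm}\label{T:BK}
For each fixed odd $\kappa\geq 3$,
\[
\max_p\,\Pr(G_{n,p}\in\Q_\kappa\sm\T_\kappa)\to 0\qquad(n\to\infty).
\]
\end{thm}

It will be convenient to prove something stronger. Give the edges $e$ of $K_n$ independent uniform labels $t_e\in[0,1]$, and put $G(p)=\{e:t_e\leq p\}$. Each $G(p)$ has the law of $G_{n,p}$, so the next statement contains Theorem~\ref{T:BK}.

\begin{thm}\label{T:main}
For each fixed odd $\kappa\geq 3$, w.h.p.\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.} there is no $p\in[0,1]$ with $G(p)\in\Q_\kappa\sm\T_\kappa$.
\end{thm}

\noindent
This is the odd cycle case of a conjecture of Dubroff and Kahn \cite[Conjecture 1.5]{DK}.

Two earlier proofs of Theorem~\ref{T:BK} are known to us, and both quote \cite{DHK} for $\kappa=3$. The one in \cite{BK} uses the sparse stability theorem of Conlon and Gowers, Spencer's extension counts, and estimates for eigenvalues and eigenvectors. The one in \cite{DK}, which allows any strictly $2$-balanced graph in place of the $\kappa$-gon, uses hypergraph containers. Both study a smallest edge set $F$ that meets all $\kappa$-gons evenly but is not a cut. The machinery shows that $F$ is small, and a long argument is then needed to exclude small $F$, largely because $F$ depends on the whole random graph.

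We avoid this difficulty. From a vanishing fraction of the random edges we construct a single, almost complete graph $\Gamma$ on which \emph{every} possible $F$ agrees with a cut (Lemma~\ref{L:core}). Since $\Gamma$ does not depend on $F$ or on the rest of the randomness, two union bounds finish the proof.

Several ingredients are borrowed. The overall plan (first almost all triangles, then vertices, then edges) is the one used by \L uczak and Peled \cite{LP}, building on \cite{HKP}, for the Linial--Meshulam complex, where the underlying graph is complete and the faces are independent. Playing Janson's inequality against the number of subgraphs of a sparse first round comes from the last section of \cite{DHK}. (Mehta \cite{Mehta} uses a related count for triangles, with integer coefficients and $p\geq n^{-1/2+\varepsilon}$.) Coning from a well-chosen vertex is a standard device in this area; cf.\ \cite{LM}. Cuts of vertex neighborhoods appear in \cite{DHK,LP}. That edges lying in few $\kappa$-gons are far apart is used in \cite[Section 7.1]{BK}, and our second moment calculation is adapted from \cite[Section 4]{BK}. The thinning trick in Section~\ref{S:edge} is from \cite{ACCFR}. What we add is Lemma~\ref{L:core} and the way it is used.

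\bigskip\noindent
\textbf{\emph{Outline.}} Section~\ref{S:main} states four lemmas and deduces Theorem~\ref{T:main}. Section~\ref{S:tools} gives the probability estimates. Section~\ref{S:simple} proves Proposition~\ref{P:tri} and the first lemma, and Sections~\ref{S:edge}--\ref{S:core} prove the other three.

\bigskip\noindent
\textbf{\emph{Usage.}} From now on $\kappa\geq 3$ is fixed and odd, $\Q=\Q_\kappa$ and $\T=\T_\kappa$. Graphs have vertex set $V=\{1,\ldots,n\}$ unless we say otherwise, and are treated as sets of edges; thus $|G|$ counts edges. The neighborhood of $v$ in $G$ is $N_G(v)$. For $R\sub V$, the \emph{cut} $\nabla_G(R)$ is the set of edges of $G$ with exactly one end in $R$. A \emph{$j$-path} is a path with $j$ edges. Logarithms are natural and $n$ is large. Implied constants, and the rates at which $o(1)$'s tend to zero, depend only on $\kappa$.

\section{Main points for the proof of Theorem~\ref{T:main}}\label{S:main}

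\subsection{Edge space background}

Orthogonal complements in $\eee(G)$ refer to the form $\langle X,Y\rangle=|X\cap Y| \bmod 2$. So $\cee_\kappa^\perp(G)$ consists of the $F\sub G$ that meet every $\kappa$-gon of $G$ evenly, while $\cee^\perp(G)$ is the set of cuts of $G$ \cite[Section 1.9]{Diestel}. To show $G\in\T$ it therefore suffices to show that
\begin{equation}\label{goal}
\text{each $F\in\cee_\kappa^\perp(G)$ can be reduced to $\varnothing$ by adding cuts of $G$.}
\end{equation}
Note that adding a cut keeps $F$ in $\cee_\kappa^\perp(G)$.

\subsection{Structure of the proof}

Put $\Lambda(p)=n^{\kappa-2}p^{\kappa-1}$. Asymptotically this is the expected number of $(\kappa-1)$-paths joining two given vertices in $G_{n,p}$. Define $p_-$ and $p_+$ by
\[
\Lambda(p_-)=(1+1/\kappa)\log n,\qquad \Lambda(p_+)=\kappa\log n,
\]
and note that $np_\pm=n^{1/(\kappa-1)+o(1)}$. Small values of $p$ are handled by a routine lemma.

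\begin{lemma}\label{L:small}
W.h.p.\ $G(p)\notin\Q$ for all $p\leq p_-$.
\end{lemma}

It remains to treat $p\in[q,q']$, where $[q,q']$ is either $[p_-,p_+]$ or $[p_+,1]$. Fix one of these two intervals and set $\lambda=\Lambda(q)$. In both cases
\begin{equation}\label{lambda}
\lambda\geq(1+1/\kappa)\log n\qquad\text{and}\qquad (nq')^\kappa\leq e^{3\lambda/2},
\end{equation}
since $(nq')^\kappa\leq n^{3/2+o(1)}$ in the first case and $(nq')^\kappa=e^\lambda$ in the second.

We expose edges of $G(q)$ in three rounds. Let
\[
\theta=1/\log\log n,\qquad q_1=\theta^4q,\qquad q_2=\theta q,\qquad q_3=(1-2\theta)q.
\]
As $q_1+q_2+q_3\leq q$, we can choose sets $I_1,I_2,I_3\sub[0,q]$, of measures $q_1,q_2,q_3$, that are independent as events in $[0,1]$. The graphs $G_i=\{e:t_e\in I_i\}$ are then independent, $G_i$ has the law of $G_{n,q_i}$, and all three lie in $G(q)$.

The first two rounds supply the central object of the proof.

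\begin{lemma}\label{L:core}
W.h.p.\ there is a graph $\Gamma$ on a vertex set $W\sub V$, with minimum degree $(1-O(\theta))n$, such that
\begin{equation}\label{core}
\cee(G\cap\Gamma)\sub\cee_\kappa(G)\quad\text{for every graph $G\supseteq G_1\cup G_2$.}
\end{equation}
\end{lemma}

Call $(G_1,G_2)$ \emph{good} if such a $\Gamma$ exists, and for each good pair fix one choice of $\Gamma$ and $W$. These are functions of $(G_1,G_2)$, so are independent of $G_3$. The events in the next two lemmas are understood to include goodness of $(G_1,G_2)$.

Say an edge set $F$ is \emph{reduced} if $F\cap\Gamma=\varnothing$ and each $v\in V$ has fewer than $3\kappa$ neighbors in $W$ in the graph $F\cap G_3$.

\begin{lemma}\label{L:vertex}
W.h.p., for every graph $G\supseteq G_3$, each $F\in\cee_\kappa^\perp(G)$ with $F\cap\Gamma=\varnothing$ can be made reduced by adding a cut of $G$.
\end{lemma}

A \emph{route} for a pair $xy$ is a $(\kappa-1)$-path $xu_1\cdots u_{\kappa-2}y$ of $K_n$ such that $u_1\cdots u_{\kappa-2}$ is a path of $\Gamma$. (For $\kappa=3$ this just means $u_1\in W$.) Call $xy$ \emph{weak} if some set of at most $6\kappa$ edges meets every route for $xy$ that is contained in $G_3$.

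\begin{lemma}\label{L:edge}
W.h.p.\ no $\kappa$-gon of $G(q')$ has two weak edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:small}, it is enough to show that the conclusions of Lemmas~\ref{L:core}--\ref{L:edge} imply \eqref{goal} for every $G\in\Q$ with $G(q)\sub G\sub G(q')$.

Let $F\in\cee_\kappa^\perp(G)$. By \eqref{core}, $F$ meets each cycle of $G\cap\Gamma$ evenly, so $F\cap\Gamma=\nabla_{G\cap\Gamma}(R)$ for some $R\sub V$. Adding $\nabla_G(R)$, we may assume $F\cap\Gamma=\varnothing$. By Lemma~\ref{L:vertex} we may then assume that $F$ is reduced.

Now every $xy\in F$ is weak. Indeed, a route for $xy$ in $G_3$ forms a $\kappa$-gon of $G$ with $xy$, so it contains an edge of $F$. This edge is not in $\Gamma$, so it is the first or last edge of the route. It is therefore one of the fewer than $6\kappa$ edges of $F\cap G_3$ that join $x$ or $y$ to a vertex of $W$.

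If $F$ had an edge, then since $G\in\Q$ this edge would lie in a $\kappa$-gon of $G$. That $\kappa$-gon would contain a second edge of $F$, and so two weak edges, contrary to Lemma~\ref{L:edge}. Hence $F=\varnothing$.
\end{proof}

\section{Tools}\label{S:tools}

\subsection{Deviation and correlation}

We need Chernoff's inequality \cite[Corollary 2.3]{JLR}.

\begin{thm}\label{T:Chernoff}
If $X$ is binomial with mean $\mu$ and $0<\varepsilon\leq 1$, then $\Pr(|X-\mu|\geq\varepsilon\mu)\leq 2\exp[-\varepsilon^2\mu/3]$.
\end{thm}

For a nonempty family $\A$ of $j$-edge subgraphs of $K_n$, let $\pi_r(\A)$ be the probability that $G_{n,r}$ contains no member of $\A$, and put
\[
D=\max_{A\in\A}\ \sum\{r^{|B\sm A|}: B\in\A,\ B\neq A,\ A\cap B\neq\varnothing\}.
\]

\begin{thm}\label{T:HJ}
With this notation,
\[
(1-r^j)^{|\A|}\leq\pi_r(\A)\leq\exp[-|\A|r^j/(1+D)].
\]
\end{thm}

\noindent
The lower bound is an instance of Harris' inequality \cite{Harris}. The upper bound is Janson's inequality $\pi_r(\A)\leq\exp[-\mu^2/\overline{\Delta}]$ (\cite{Janson}; \cite[Theorem 2.14]{JLR}). Here $\mu=|\A|r^j$, and $\overline{\Delta}$, the sum of $r^{|A\cup B|}$ over ordered pairs with $A\cap B\neq\varnothing$ (including $A=B$), is at most $\mu(1+D)$.

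\subsection{Paths and polygons}

\begin{prop}\label{P:J}
Let $1/n\leq r\leq p_+$.

\smallskip\noindent
{\rm(a)} If $\A$ is a family of $\kappa$-gons and $\Lambda(r)\geq 1$, then
\[
\pi_r(\A)\leq\exp[-\Omega(|\A|r/n^{\kappa-2})].
\]
{\rm(b)} Let $\A$ be a family of $j$-paths, each with both ends in a set $U$. If $j=\kappa-1$ and $|U|\leq 4$, or if $j=\kappa-2$ and $|U|\leq 2nr$, then
\[
\pi_r(\A)\leq\exp[-(1-n^{-\Omega(1)})|\A|r^j].
\]
\end{prop}

\begin{proof}
By Theorem~\ref{T:HJ} we need only show that $D=O(\Lambda(r))$ in (a) and $D\leq n^{-\Omega(1)}$ in (b). Fix $A\in\A$ and $i\geq 1$, and consider the $B\in\A$ with $A\cap B\neq\varnothing$ and $|B\sm A|=i$. Call a vertex of $B$ \emph{free} if it lies on no edge of $A\cap B$. Given its free vertices, there are $O(1)$ possibilities for $B$.

(a) Here $i\leq\kappa-1$, and $A\cap B$ is a nonempty forest with $\kappa-i$ edges. So $B$ has at most $i-1$ free vertices, and $D=O(\sum_{i=1}^{\kappa-1}n^{i-1}r^i)=O(\Lambda(r))$.

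(b) Here $i\leq j-1$, and $A\cap B$ is a nonempty forest with $j-i$ edges. So $B$ has at most $i$ free vertices. If it has exactly $i$, then $A\cap B$ is a proper subpath of $B$, so some free vertex is an end of $B$ and lies in $U$. There are thus $O(|U|n^{i-1})$ possibilities for $B$, and
\[
D=O(|U|(nr)^{j-1}/n)=O((nr)^{\kappa-2}/n)\leq n^{-1/(\kappa-1)+o(1)}.\qedhere
\]
\end{proof}

\section{Two routine points}\label{S:simple}

\begin{proof}[Proof of Proposition~\ref{P:tri}]
We may assume $\kappa\geq 5$. Given distinct vertices $w,x,y,z$ of $K_\kappa$, let $P$ be a path from $y$ to $w$ whose internal vertices are the other $\kappa-4$ vertices. The $\kappa$-gons $P\cup\{wx,xz,zy\}$ and $P\cup\{wz,zx,xy\}$ sum to the $4$-gon $wxyz$. So all $4$-gons lie in $\cee_\kappa(K_\kappa)$. Finally, for any ordering $v_1,\ldots,v_\kappa$ of the vertices, the triangle $v_1v_2v_3$ is the sum of the $\kappa$-gon $v_1\cdots v_\kappa$ and the $4$-gons $v_1v_iv_{i+1}v_{i+2}$ with $i=3,5,\ldots,\kappa-2$.
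\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:small}]
Let $p_0=p_-/\log n$, so that $\Lambda(p_0)\to 0$. Every nonempty $G(p)$ contains the edge with the smallest label. Given this edge and its label, the other edges lie in $G(p_0)$ independently, each with probability at most $p_0$. So this first edge lies in a $\kappa$-gon of $G(p_0)$ with probability at most $\Lambda(p_0)$. This settles the range $p\leq p_0$.

Let $X_e$ be the indicator of the event that $e\in G(p_0)$ and no $(\kappa-1)$-path of $G(p_-)$ joins the ends of $e$, and let $X=\sum_e X_e$. If $X>0$ then $G(p)\notin\Q$ for all $p\in[p_0,p_-]$. Write $\mu\leq(1+1/\kappa)\log n$ for the expected number of $(\kappa-1)$-paths of $G(p_-)$ joining two given vertices. The lower bound in Theorem~\ref{T:HJ} gives $\E X_e\geq(1-o(1))p_0\exp[-\mu]$, whence
\[
\E X\geq n^{1/(\kappa-1)-1/\kappa-o(1)}\to\infty.
\]
For $e\neq f$, the only effect on $G(p_-)$ of conditioning on $e,f\in G(p_0)$ is to add these two edges, which cannot destroy a path. So Proposition~\ref{P:J}(b) gives
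\[
\E X_eX_f\leq p_0^2\exp[-(1-n^{-\Omega(1)})2\mu]\leq(1+o(1))\,\E X_e\,\E X_f.
\]
Thus $\E X^2\leq(1+o(1))(\E X)^2$, and $X>0$ w.h.p.\ by Chebyshev's inequality.
\end{proof}

\section{Proof of Lemma~\ref{L:edge}}\label{S:edge}

Fix a $\kappa$-gon $C$ of $K_n$ and distinct $e,f\in C$. Condition on a good value of $(G_1,G_2)$ and on the event $C\sub G(q')$. The latter involves only the labels on $C$, so the edges outside $C$ still lie in $G_3$ independently with probability $q_3$.

Let $\A$ be the family of routes for $e$ or for $f$ that have no internal vertex on $C$. These routes use no edges of $C$, and the minimum degree of $\Gamma$ gives $|\A|=(2-o(1))n^{\kappa-2}$.

Thin $G_3$ by deleting each edge independently with probability $\theta$. Outside $C$, the result has the law of $G_{n,r}$, where $r=(1-\theta)q_3=(1-o(1))q$. If $e$ and $f$ are both weak, then some set of at most $12\kappa$ edges meets every member of $\A$ contained in $G_3$. In that case, with probability at least $\theta^{12\kappa}$, the thinned graph contains no member of $\A$. So by Proposition~\ref{P:J}(b), the conditional probability that $e$ and $f$ are both weak is at most
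\[
\theta^{-12\kappa}\,\pi_r(\A)\leq\exp[-(2-o(1))\lambda].
\]

There are $O(n^\kappa)$ choices for $(C,e,f)$, and $\Pr(C\sub G(q'))=(q')^\kappa$. Hence the probability that $(G_1,G_2)$ is good and some $\kappa$-gon of $G(q')$ has two weak edges is $O((nq')^\kappa\exp[-(2-o(1))\lambda])$. This is $o(1)$ by \eqref{lambda}.\qed

\section{Proof of Lemma~\ref{L:vertex}}\label{S:vertex}

Condition on a good value of $(G_1,G_2)$. Put $d=nq_3=n^{1/(\kappa-1)+o(1)}$ and $N(v)=N_{G_3}(v)\cap W$. By Theorem~\ref{T:Chernoff} with $\varepsilon=\theta$, w.h.p.\ every $v\in V$ satisfies
\begin{equation}\label{deg}
|N(v)|\leq(1+\theta)d\quad\text{and}\quad|N(v)\cap N_\Gamma(u)|\geq(1-O(\theta))d\ \text{ for all $u\in W$.}
\end{equation}
We claim that w.h.p.\ every $v\in V$ also satisfies
\begin{equation}\label{link}
\begin{gathered}
\text{for each partition $N(v)=S\cup T$ with $|S|,|T|\geq 3\kappa$,}\\
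\text{some $(\kappa-2)$-path of $G_3\cap\Gamma$ avoids $v$ and joins $S$ to $T$.}
\end{gathered}
\end{equation}

Fix $v$ and condition on a value of $N(v)$ satisfying \eqref{deg}; this does not affect the edges of $G_3$ away from $v$. Consider a partition with $s=|S|\leq|T|$. By \eqref{deg}, $|T|\geq(1/2-o(1))d$, and each $u\in W$ is $\Gamma$-adjacent to all but $o(d)$ vertices of $T$. Choose $u_0\in S$, then $u_1,\ldots,u_{\kappa-3}\in W$, and last $u_{\kappa-2}\in T$, each new vertex being $\Gamma$-adjacent to its predecessor and different from $v$ and the earlier choices. This produces at least $(1/2-o(1))\,s\,n^{\kappa-3}d$ paths.

Since $n^{\kappa-3}d\,q_3^{\kappa-2}=\Lambda(q_3)=(1-o(1))\lambda$, Proposition~\ref{P:J}(b) (with $U=N(v)$) and \eqref{lambda} bound the probability that $G_3$ contains none of these paths by
\[
\exp[-(1/2-o(1))s\lambda]\leq n^{-(1/2+1/(2\kappa)-o(1))s}.
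\]
There are at most $(2d)^s\leq n^{(1/2+o(1))s}$ choices for $S$. So \eqref{link} fails at $v$ with probability at most
\[
\sum_{s\geq 3\kappa}n^{-(1/(2\kappa)-o(1))s}=n^{-3/2+o(1)},
\]
and summing over $v$ proves the claim.

Now assume \eqref{deg} and \eqref{link} for all $v$, and let $G$ and $F$ be as in the lemma. Put
\[
S_v=\{u\in N(v):uv\in F\},\qquad T_v=N(v)\sm S_v,\qquad R=\{v:|S_v|\geq 3\kappa\}.
\]
A path as in \eqref{link} from $S_v$ to $T_v$ would form, together with $v$, a $\kappa$-gon of $G$ with exactly one edge in $F$. Hence $|T_v|<3\kappa$ for each $v\in R$. For $v\in W$, on the other hand, $T_v$ contains $N(v)\cap N_\Gamma(v)$, which is large by \eqref{deg}. Thus $R\cap W=\varnothing$.

It follows that $\nabla_G(R)$ is disjoint from $\Gamma$, and that adding it to $F$ interchanges $S_v$ and $T_v$ for $v\in R$ and leaves them unchanged for $v\notin R$. So $F+\nabla_G(R)$ is reduced.\qed

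\section{Proof of Lemma~\ref{L:core}}\label{S:core}

\emph{Preview.} We build a subspace $\Z$ of $\eee(K_n)$ whose members are sums of $\kappa$-gons of $G$ whenever they are subgraphs of $G$. The first round contributes a space of small codimension, and the second enlarges it to contain almost every $\kappa$-gon of $K_n$. It then contains almost every triangle, and the triangles through one vertex define $\Gamma$.

\medskip
Let $J$ consist of the edges of $G_1$ together with all pairs joined by a $(\kappa-1)$-path of $G_1$. We have $\Lambda(q_2)\geq\Lambda(q_1)=\theta^{4(\kappa-1)}\lambda\geq\sqrt{\log n}$. So by Proposition~\ref{P:J}(b), a given pair is missing from $J$ with probability $o(\theta^2)$. By Markov's inequality and Theorem~\ref{T:Chernoff}, w.h.p.
\begin{equation}\label{J}
|K_n\sm J|\leq\theta^2n^2\qquad\text{and}\qquad|G_1|\leq\theta^4n^2q.
\end{equation}
Fix a $G_1$ satisfying \eqref{J}. For each $e\in J\sm G_1$ choose \emph{one} $\kappa$-gon $C_e$ with $C_e\sm G_1=\{e\}$. Let $\Y\sub\eee(J)$ be the span of the $C_e$'s, and set
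\[
\Z=\Y+\cee_\kappa(J\cap G_2).
\]
We show that $\Z$ has two properties:
\begin{equation}\label{Z1}
\text{if $G\supseteq G_1\cup G_2$, $X\in\Z$ and $X\sub G$, then $X\in\cee_\kappa(G)$;}
\end{equation}
\begin{equation}\label{Z2}
\text{w.h.p.\ $\Z$ contains all but $O(\theta^2n^\kappa)$ of the $\kappa$-gons of $K_n$.}
\end{equation}

\begin{proof}[Proof of \eqref{Z1}]
Write $X=X'+\sum_{e\in M}C_e$, with $X'\in\cee_\kappa(J\cap G_2)\sub\cee_\kappa(G)$ and $M\sub J\sm G_1$. Then $M=(X+X')\sm G_1\sub G$. So each $C_e$ in the sum is a $\kappa$-gon of $G$.
\end{proof}

\begin{proof}[Proof of \eqref{Z2}]
Here orthogonal complements are taken in $\eee(J)$. The $C_e$'s are linearly independent, so $|\Y^\perp|=2^{|G_1|}$. Call $L\in\Y^\perp$ \emph{heavy} if it has odd intersection with at least $\theta^2n^\kappa$ of the $\kappa$-gons of $J$. This notion does not involve $G_2$.

A heavy $L$ can lie in $\Z^\perp$ only if $G_2$ contains none of those $\kappa$-gons. By Proposition~\ref{P:J}(a), this has probability at most $\exp[-\Omega(\theta^2n^2q_2)]$. So the probability that $\Z^\perp$ (a subspace of $\Y^\perp$) has a heavy member is at most
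\[
2^{\theta^4n^2q}\exp[-\Omega(\theta^3n^2q)]=o(1).
\]

Suppose it has none. A $\kappa$-gon of $J$ that is not in $\Z=(\Z^\perp)^\perp$ has odd intersection with exactly half of the members of $\Z^\perp$. Averaging over $L\in\Z^\perp$, we find that there are at most $2\theta^2n^\kappa$ such $\kappa$-gons. Finally, by \eqref{J}, only $O(\theta^2n^\kappa)$ of the $\kappa$-gons of $K_n$ are not contained in $J$.
\end{proof}

Assume now that the event in \eqref{Z2} holds, and call a triangle of $K_n$ \emph{bad} if it is not in $\Z$. By Proposition~\ref{P:tri}, each $\kappa$-set of vertices containing a bad triangle is the vertex set of a $\kappa$-gon not in $\Z$. So there are $O(\theta^2n^\kappa)$ such sets. Each triangle lies in $\binom{n-3}{\kappa-3}$ of the $\kappa$-sets, and each $\kappa$-set contains $\binom{\kappa}{3}$ triangles. Hence there are $O(\theta^2n^3)$ bad triangles, and some vertex $z$ lies in only $O(\theta^2n^2)$ of them.

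Let $\Gamma_0$ be the graph on $V\sm\{z\}$ whose edges are the pairs $xy$ for which the triangle $xyz$ is in $\Z$. A cycle of $\Gamma_0$ is the sum of the triangles $xyz$ over its edges $xy$, so $\cee(\Gamma_0)\sub\Z$. By \eqref{Z1}, every subgraph $\Gamma$ of $\Gamma_0$ therefore satisfies \eqref{core}.

Since $\Gamma_0$ has $O(\theta^2n^2)$ nonadjacent pairs, only $O(\theta n)$ of its vertices have more than $\theta n$ non-neighbors. Deleting these vertices leaves a graph $\Gamma$ of minimum degree $(1-O(\theta))n$, as required.\qed

\end{document}
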